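\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\parskip=\medskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Exp}{\operatornamewithlimits{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\epsilon}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Testing Graphic Matroid Freeness without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean function on $\F^n$ is free of a binary matroid if its support
contains no linear image of the matroid. Bhattacharyya, Chen, Sudan and Xie
proved that this property is testable whenever the matroid is graphic.

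We give a short, self-contained proof whose only tools are averaging, the union
bound and Markov's inequality. It needs no regularity lemma (strong or weak), no
counting lemma, no Fourier analysis, and no energy or entropy increment. The
rejection probability it gives is the inverse of a tower of height
$O(\log(1/\eps))$, where the original proof has height polynomial in $1/\eps$.
Along the way it proves the graph removal lemma with Fox's bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester reads a function at a few points and must tell functions that
have a given property from functions that are far from having it. Here $f$ is
\emph{$\eps$-far} from a property if every function with the property differs
from $f$ on at least an $\eps$ fraction of the domain. The property is
\emph{testable} if the number of queries can be bounded in terms of $\eps$ alone.

When the property forbids a pattern, the obvious test looks for the pattern at a
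random location. To analyze it one must show that a function with few
occurrences of the pattern is close to a function with none. Such statements are
called removal lemmas, and they are usually proved by first approximating the
function with a pseudorandom model. In this paper we show that for patterns
described by graphs there is a more direct argument.

\paragraph{The properties, and the result:}
The following properties were introduced by Bhattacharyya, Chen, Sudan and
Xie~\cite{BCSX}, generalizing the triangle-freeness of Green~\cite{Green}.

\begin{defn}
Let $\calm$ be a binary matroid, represented by $b_1,\dots,b_k\in\F^k$. A
function $f:\F^n\to\{0,1\}$ is \emph{$\calm$-free} if there is no linear map
$L:\F^k\to\F^n$ with $f(L(b_1))=\dots=f(L(b_k))=1$. The \emph{$\calm$-test}
chooses $L$ uniformly at random, and rejects exactly when these $k$ values are
all $1$.
\end{defn}

We call $\calm$ \emph{graphic} if its vectors can be indexed by the edges of a
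graph $G$ so that the minimal dependent sets are the cycles of $G$. As
in~\cite{BCSX}, the graph is required to be simple. Write $W(h)$ for a tower of
$\lceil h\rceil$ twos. Logarithms are to base $2$, and the constants in
$O(\cdot)$ are absolute. We prove the main theorem of~\cite{BCSX} in the
following form.

\begin{theorem}\label{thm:main}
Let $\calm$ be a graphic matroid with $k$ elements and let $0<\eps\le1$. For
every $n$, the $k$-query $\calm$-test accepts $\calm$-free functions with
probability one, and rejects functions that are $\eps$-far from $\calm$-free
with probability at least
\[
\tau(\eps)=1/W\big(O(k\log(2k/\eps))\big).
\]
\end{theorem}

Running the test $\lceil2/\tau(\eps)\rceil$ times shows that $\calm$-freeness is
testable with one-sided error. In~\cite{BCSX} the tower has height polynomial in
$1/\eps$.

\paragraph{Techniques:}
We work with the graph that joins $y$ to $z$ when $f(y+z)=1$, and suppose that it
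has few copies of $G$. The proof has two ideas. First, by greedily cutting
rectangles out of the set of all pairs, we find a structure with a short
description that contains most of this graph and still has few copies of $G$.
Second, we do this at a sequence of finer and finer scales, and use the results
to put weights on pairs. The average weight never exceeds $1$, but the product of
the weights along any surviving copy grows by a factor $3/2$ at each scale. So
every surviving copy contains a pair of large weight. Such pairs are rare, and we
delete them.

\paragraph{Significance of the proof:}
The proof in~\cite{BCSX} combines Green's arithmetic regularity lemma with a
generalized von Neumann inequality. The other known route, due to Kr\'al', Serra
and Vena~\cite{KSV}, is a short reduction to a colored version of the graph
removal lemma, which then carries all of the difficulty. That lemma is
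classically proved with Szemer\'edi's regularity lemma and a counting lemma,
following~\cite{RS}. Fox~\cite{Fox} avoided Szemer\'edi's lemma and made the tower
height logarithmic. The simplified form of his proof given by Conlon and
Fox~\cite[Section~2.2]{CF}, which is the closest earlier work to ours, uses the
weak regularity lemma of Frieze and Kannan~\cite{FK}, its counting lemma,
equitable partitions, and an entropy increment based on a defect form of Jensen's
inequality.

In our proof, the single inequality~\eqref{eq:greedy} does the work of both the
regularity lemma and the counting lemma. We never approximate a density or a
count, since all we need is that a small count stays small. The inequality
$(1+q)(1-q)\le1$ does the work of the entropy increment. We never search for a
good partition either: the construction runs for a fixed number of rounds and
uses all of them. The contribution is this argument. The logarithmic height
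itself already follows by combining~\cite{Fox} with~\cite{KSV}.

\paragraph{Related works:}
Several ingredients have earlier sources. The passage from functions to graphs in
Section~\ref{sec:testable} is the reduction of~\cite{KSV}, whose proof we
include. Playing a fine partition against a much coarser one goes back to
Tao~\cite{TaoReg} and is the outline of~\cite{Fox,CF}, and our
inequality~\eqref{eq:half} corresponds to their ``shattering'' step. A statement
like Lemma~\ref{lem:simple}, with other parameters, can be derived from weak
regularity and counting (compare~\cite{FZ}). Choosing rectangles greedily recalls
the cut decomposition of~\cite{FK}, and sets built from neighborhoods of vertices
appear in Tao's infinitary proof of the removal lemma~\cite{TaoCorr}.

Hatami, Sachdeva and Tulsiani~\cite{HST} gave a Fourier-analytic version of Fox's
argument for triangles in $\F^n$. Moshkovitz and Shapira~\cite{MS} derived Fox's
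bound from a sparse regular approximation lemma. When $G$ is a cycle, $\tau$ can
be taken polynomial in $\eps$, by results that rest on the polynomial
method~\cite{FL,FLS}. Freeness of arbitrary binary matroids is testable by
hypergraph removal~\cite{Shapira,KSV2}.

\paragraph{Organization of this paper:}
Section~\ref{sec:defs} sets up notation and states two lemmas, which are proved
in Sections~\ref{sec:simple} and~\ref{sec:removal}. Section~\ref{sec:testable}
deduces Theorem~\ref{thm:main}. These sections rely on no outside result.
Appendix~\ref{app:one}, which is not needed for Theorem~\ref{thm:main}, extends
the argument to the matroids of complexity $1$ that are also treated
in~\cite{BCSX}.

\section{Additional definitions and overview of proofs}\label{sec:defs}

\subsection{Families and copies}

Fix a simple graph $G=(V,E)$ with $k\ge1$ edges, and orient each edge
arbitrarily. Isolated vertices do not affect the matroid, so we assume there are
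none; thus $|V|\le2k$. Let $X$ be a nonempty finite set, and let $\mu$ denote the
density of a subset of $X$ or of $X^2$. For $x\in X^V$ and an edge $e=(u,v)$,
write $x_e=(x_u,x_v)$.

\begin{defn}
A \emph{family} $S=(S_e)_{e\in E}$ consists of one set $S_e\subseteq X^2$ for
each edge. A \emph{copy} in $S$ is a tuple $x\in X^V$ with $x_e\in S_e$ for all
$e$. We write $t(S)$ for the probability that a uniformly random $x\in X^V$ is a
copy in $S$.
\end{defn}

A \emph{rectangle} is a set $Y\times Z$ with $Y,Z\subseteq X$, which we call its
\emph{sides}. The \emph{cells} of a partition of $X$ are the rectangles whose
sides are parts of the partition.

\subsection{Overview of proofs}

The first lemma says that a family with few copies is almost contained in a
simple family with few copies.

\begin{lem}\label{lem:simple}
Let $\delta>0$ and $0<\theta\le1$, and suppose $t(S)\le\delta$. Then there is a
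family $T$ with $t(T)\le(2/\theta)^k\delta$ such that, for every $e$, we have
$\mu(S_e\setminus T_e)\le\theta$ and the complement of $T_e$ is a union of at
most $1/\delta$ rectangles.
\end{lem}

One application of this lemma does not remove all copies. The rectangles may cut
$X$ into exponentially many parts, and $t(T)$ is not small enough to rule out
copies among parts of that size. It is small enough, however, to tell us
something about the parts of any much coarser partition. Accumulating this
information over several scales gives the second lemma.

\begin{lem}\label{lem:removal}
For $0<\gamma\le1$ there is $\delta=\delta(k,\gamma)\ge1/W(O(k\log(2/\gamma)))$
with the following property. If $t(S)\le\delta$, then there are sets
$D_e\subseteq S_e$ with $\mu(D_e)\le\gamma$ such that $(S_e\setminus D_e)_{e\in E}$
has no copy.
\end{lem}

When each $S_e$ is the adjacency relation of a graph on $X$, this is the graph
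removal lemma (for homomorphic copies) with Fox's bound. Theorem~\ref{thm:main}
comes from taking $S_e=\{(y,z):f(y+z)=1\}$.

\section{Families with few copies can be made simple}\label{sec:simple}

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
We show how to replace one set $S_e$ by a suitable $T_e$, at the price of raising
the bound on $t$ from $\delta$ to $2\delta/\theta$. Doing this for each edge in
turn proves the lemma, because increasing $\delta$ only lowers the number of
rectangles used.

Let $e=(u,v)$. For $z\in X^{V\setminus\{u,v\}}$, let $R_z$ be the set of pairs
$(x_u,x_v)$ that extend $z$ to a tuple $x$ with $x_{e'}\in S_{e'}$ for all
$e'\ne e$. As $G$ is simple, none of these conditions involves both $x_u$ and
$x_v$, so $R_z$ is a rectangle (possibly empty). If $S_e$ is replaced by a set
$U$, then $t$ becomes $\Exp_z\mu(R_z\cap U)$. In particular
$\Exp_z\mu(R_z\cap S_e)\le\delta$.

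Start with $U=X^2$. As long as $\Exp_z\mu(R_z\cap U)>2\delta/\theta$, averaging
gives a $z$ with
\begin{equation}\label{eq:greedy}
\theta\,\mu(R_z\cap U)\;>\;\delta+\mu(R_z\cap S_e),
\end{equation}
and we remove $R_z$ from $U$. The pieces $R_z\cap U$ removed at different steps
are disjoint, so summing~\eqref{eq:greedy} over the first $m$ steps gives
\[
\theta\;\ge\;m\delta+\mu(S_e\setminus U).
\]
Hence the process stops after at most $1/\delta$ steps, with
$\mu(S_e\setminus U)\le\theta$. Take $T_e$ to be the final $U$.
\end{proof}

\section{Few copies can be removed}\label{sec:removal}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
Let $r=\lceil2k\log(2/\gamma)\rceil$ and $\theta=\gamma/(6r)$, and define
\[
N_0=1,\qquad \delta_j=\Big(\frac{\theta}{2N_j}\Big)^{3k},\qquad
N_{j+1}=4^{k/\delta_j}N_j .
\]
Put $\delta=\delta_r$ and suppose $t(S)\le\delta$. We maintain a partition
$\calp$ of $X$ and weights $w_e:X^2\to[0,\infty)$, starting from $\calp=\{X\}$
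and $w_e=1$. After $j$ rounds the following will hold.
\begin{enumerate}
\item[(a)] $\calp$ has at most $N_j$ parts, and each $w_e$ is constant on each
cell.
\item[(b)] Each $w_e$ has mean at most $1$.
\item[(c)] For each $e$, we have $\mu(\{p\in S_e:w_e(p)=0\})\le3j\theta$.
\item[(d)] For every $x\in X^V$, the product $\prod_ew_e(x_e)$ is either $0$ or
at least $(3/2)^j$.
\end{enumerate}

\emph{One round.} Suppose that (a)--(d) hold for some $j<r$. Since
$t(S)\le\delta_j$, Lemma~\ref{lem:simple} gives a family $T$ with
\[
t(T)\le(2/\theta)^k\delta_j\le\tfrac12(\theta/N_j)^{2k}.
\]
Call a part of $\calp$ \emph{small} if its density is less than $\theta/N_j$. The
small parts have total density at most $\theta$. Discard from each $T_e$ all
pairs with a coordinate in a small part, so that now
$\mu(S_e\setminus T_e)\le3\theta$. For $p\in X^2$, let $q_e(p)$ be the fraction
of the cell containing $p$ that lies outside $T_e$. The new weights are
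\[
w_e\cdot(1+q_e)\cdot\one_{T_e},
\]
and the new partition is $\calp$ refined by both sides of each of the at most
$k/\delta_j$ rectangles from Lemma~\ref{lem:simple}.

Properties (a) and (c) for $j+1$ are immediate. For (b), note that on each old
cell $w_e$ and $q_e$ are constant, and $(1+q_e)\one_{T_e}$ has mean
$(1+q_e)(1-q_e)\le1$.

For (d), let $x$ be a tuple whose new product is nonzero. Then $x$ is a copy in
$T$, so no $x_u$ lies in a small part. Choose each $x'_u$ independently and
uniformly from the old part containing $x_u$. Then $x'$ is uniform on a subset of
$X^V$ of density at least $(\theta/N_j)^{2k}$, so it is a copy in $T$ with
probability at most $1/2$. On the other hand, $x'_e\notin T_e$ with probability
exactly $q_e(x_e)$. By the union bound,
\begin{equation}\label{eq:half}
\sum_eq_e(x_e)\ge\tfrac12 .
\end{equation}
So the product has been multiplied by $\prod_e(1+q_e(x_e))\ge3/2$, as required.

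\emph{The deletion.} After $r$ rounds, let
\[
D_e=\{p\in S_e:\ w_e(p)=0\ \text{ or }\ w_e(p)\ge(3/2)^{r/k}\}.
\]
By (c), (b) and Markov's inequality,
$\mu(D_e)\le3r\theta+(2/3)^{r/k}\le\gamma$. A copy $x$ in $(S_e\setminus D_e)_e$
would satisfy $0<\prod_ew_e(x_e)<(3/2)^r$, which (d) forbids.

\emph{The size of $\delta$.} The numbers $a_j=1/\delta_j$ exceed $6k^2+1$, so
$a_{j+1}=a_j2^{6k^2a_j}\le2^{a_j^2}\le2^{2^{a_j}}$. Also
$a_0=(12r/\gamma)^{3k}\le2^{O(r^2)}$. Hence $1/\delta=a_r\le W(O(r))$.
\end{proof}

\section{Freeness of graphic matroids is testable}\label{sec:testable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition the test never rejects an $\calm$-free function. Let $X=\F^n$, and
index the vectors of $\calm$ by the edges of its graph $G$.

We first restate the test. Over $\F$, a set of vectors sums to zero exactly when
it is a disjoint union of minimal dependent sets. So the vectors $b_e$ satisfy
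the same linear relations as the incidence vectors $\one_u+\one_v\in\F^V$ of the
edges $e=(u,v)$. A uniformly random linear map remains uniform when restricted to
a subspace, and a linear map $\F^V\to X$ is just a tuple $x\in X^V$. Therefore
$(L(b_e))_{e\in E}$ has the same distribution as $(x_u+x_v)_{(u,v)\in E}$ for
uniform $x$. Let $S^f$ be the family with $S^f_e=\{(y,z):f(y+z)=1\}$ for all $e$.
Then the test rejects $f$ with probability $t(S^f)$, and $f$ is $\calm$-free if
and only if $S^f$ has no copy.

Put $\gamma=\eps/(2k^2)$ and $\tau(\eps)=\delta(k,\gamma)$, and suppose
$t(S^f)\le\tau(\eps)$. We show that $f$ is not $\eps$-far from $\calm$-free. Let
$D$ be the union of the sets $D_e$ given by Lemma~\ref{lem:removal}, so that
$\mu(D)\le k\gamma$. Call $a\in X$ \emph{heavy} if $\Pr_y[(y,y+a)\in D]\ge1/k$.
By Markov's inequality the heavy points have density at most $k^2\gamma<\eps$.
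Let $g$ be $0$ at the heavy points and equal to $f$ elsewhere.

Suppose that $x$ is a copy in $S^g$. For every $y\in X$, the translate
$(x_u+y)_{u\in V}$ is a copy in $S^f$. For each edge $(u,v)$ the point $x_u+x_v$
is not heavy, so $(x_u+y,x_v+y)\in D$ for less than a $1/k$ fraction of all $y$.
Hence some translate has none of its $k$ pairs in $D$, contrary to the choice of
$D$. Thus $g$ is $\calm$-free.
\end{proof}

\section{Conclusions and future work}

The graph $G$ was used in two elementary ways in proving
Lemma~\ref{lem:removal}. Once the other vertices are fixed, the pairs that
complete a copy form a rectangle. And when vertices are resampled within their
parts, each pair becomes uniform on its cell. The first fact has an obvious
analogue for hypergraphs, but the second does not. It would be interesting to
find a substitute for it, since that might give a comparably short proof for all
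binary matroids.

Each round still costs an exponential, so the bound remains a tower. We do not
know whether the polynomial bounds for cycles~\cite{FL,FLS} extend to other
graphs, even to $K_4$.

\appendix
\section{Matroids of complexity $1$}\label{app:one}

Following Green and Tao~\cite{GT}, say that $\calm=\{b_1,\dots,b_k\}$ has
\emph{complexity at most $1$} if, for each $i$, the other vectors can be split
into two classes so that $b_i$ lies in the span of neither. The proof
in~\cite{BCSX} covers all such matroids. The weights of Section~\ref{sec:removal}
do too, once Lemma~\ref{lem:simple} is replaced by a standard Fourier estimate.

\begin{theorem}
The conclusion of Theorem~\ref{thm:main} holds for every binary matroid of
complexity at most $1$.
\end{theorem}

\begin{proof}
Let $X=\F^n$ and $\Lambda(g)=\Exp_L\prod_ig(L(b_i))$, so that the test rejects
$f$ with probability $\Lambda(f)$. Write
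$\widehat g(\alpha)=\Exp_yg(y)(-1)^{\alpha\cdot y}$.

\emph{A substitute for Lemma~\ref{lem:simple}.} Let $\delta,\theta>0$ and suppose
$\Lambda(f)\le\delta$. Let $H$ be the subspace orthogonal to all $\alpha$ with
$|\widehat f(\alpha)|>\delta$. By Parseval's identity its codimension is at most
$\delta^{-2}$. Let $g$ be $f$ averaged over the cosets of $H$. Then $\widehat g$
equals $\widehat f$ on $H^\perp$ and vanishes elsewhere, so $h=f-g$ has
$|\widehat h|\le\delta$ everywhere.

Replace $f$ by $g$ in the $k$ factors of $\Lambda$, one at a time. For the $i$th
factor, choose linear functionals $\phi,\psi$ with $\phi(b_i)=\psi(b_i)=1$, where
$\phi$ vanishes on the first class and $\psi$ on the second. Write
$L(b)=L_0(b)+\phi(b)y+\psi(b)z$ with $L_0,y,z$ independent and uniform. For fixed
$L_0$, the change has the form
\[
\Exp_{y,z}h(c+y+z)g_1(y)g_2(z)
=\sum_\alpha(-1)^{\alpha\cdot c}\,\widehat h(\alpha)\widehat g_1(\alpha)\widehat g_2(\alpha),
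\]
where $c=L_0(b_i)$ and $g_1,g_2:X\to[0,1]$. By Cauchy--Schwarz and Parseval this
is at most $\delta$ in absolute value. Hence $\Lambda(g)\le(k+1)\delta$. The set
$T=\{y:g(y)\ge\theta\}$ is therefore a union of cosets of $H$ with
\[
\mu(f^{-1}(1)\setminus T)\le\theta,\qquad
\Lambda(\one_T)\le(k+1)\delta/\theta^k .
\]

\emph{The rounds.} Take $r$ and $\theta$ as in Section~\ref{sec:removal} with
$\gamma=\eps$. Put $N_0=1$, $\delta_j=(\theta/N_j)^k/(2k+2)$ and
$N_{j+1}=2^{1/\delta_j^2}N_j$, and suppose $\Lambda(f)\le\delta_r$. After $j$
rounds we have a subspace $K$ of index at most $N_j$ and a weight
$w:X\to[0,\infty)$ that is constant on its cosets; initially $K=X$ and $w=1$.
For the next round, obtain $H$ and $T$ as above with $\delta=\delta_j$, so that
$\Lambda(\one_T)\le N_j^{-k}/2$. Let $q(y)$ be the fraction of $y+K$ outside $T$.
Replace $w$ by $w(1+q)\one_T$ and $K$ by $K\cap H$. As before, the mean of $w$
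stays at most $1$.

Suppose that $L(b_i)\in T$ for all $i$, and add to $L$ a uniformly random linear
map into the old $K$. The result $L'$ is uniform on at least an $N_j^{-k}$
fraction of all linear maps, so it sends every $b_i$ into $T$ with probability at
most $1/2$. Since $b_i\ne0$, each $L'(b_i)$ is uniform on the coset of $L(b_i)$.
The union bound gives $\sum_iq(L(b_i))\ge1/2$.

After $r$ rounds, then, $\prod_iw(L(b_i))$ is $0$ or at least $(3/2)^r$ for every
$L$. Setting $f$ to $0$ wherever $w=0$ or $w\ge(3/2)^{r/k}$ makes it
$\calm$-free, and changes at most an $r\theta+(2/3)^{r/k}<\eps$ fraction of its
values. Finally, the numbers $a_j=1/\delta_j$ satisfy $a_0\le2^{O(r^2)}$ and
$a_{j+1}=a_j2^{ka_j^2}\le2^{a_j^3}\le2^{2^{a_j}}$, so $\delta_r\ge1/W(O(r))$.
\end{proof}

\end{document}
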